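\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{A fixed-parameter algorithm for the strictly $k$-th shortest path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an undirected graph with positive edge lengths, a strictly $k$-th shortest $st$-path is a simple $st$-path whose length is the $k$-th smallest among the distinct lengths of such paths. The case $k=2$ is the next-to-shortest path problem. We show that the problem is fixed-parameter tractable in $k$. A deterministic algorithm finds the $k$ smallest lengths, and a path of each, with $f(k)\,m^5\log m$ arithmetic operations, where $m$ is the number of edges and $f$ is computable. The edge lengths are arbitrary positive numbers. As consequences, a shortest path avoiding $k$ forbidden lengths and the $k$ smallest cycle lengths can also be found in fixed-parameter time.
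\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and a positive length $w(e)$ on each edge, and let $s\ne t$ be vertices. Paths never repeat a vertex. Write $\ell_1<\ell_2<\cdots$ for the distinct lengths of the $st$-paths. A path of length $\ell_k$ is a \emph{strictly $k$-th shortest} path. Exponentially many paths may share one length, so listing paths in order of length \cite{yen} does not find one efficiently.

The case $k=2$, the next-to-shortest path problem, has a long history. Lalgudi and Papaefthymiou proved it NP-hard for digraphs with nonnegative lengths \cite{lp}. For undirected graphs with positive lengths, Krasikov and Noble gave an $O(n^3m)$ algorithm \cite{kn}. The bound was lowered to $O(n^3)$ \cite{lsc}, to $O(n^2)$ \cite{kao}, and by Wu to $O(m+n\log n)$ \cite{wu}. Zero lengths were handled in \cite{wgw,zn}. Chen, Wein and Zhang recently solved the directed case with positive lengths \cite{cwz}, and Li improved their running time \cite{li}.

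Less is known for larger $k$. Bez\'akov\'a et al.\ showed that finding a path of length at least, or exactly, $\ell_1+k$ in an unweighted graph is fixed-parameter tractable \cite{bcdf}. Their parameter measures the excess length, whereas $\ell_k-\ell_1$ can be arbitrarily large even for $k=2$. In group-labeled graphs one can find a shortest path avoiding one label \cite{iy}, or some path avoiding two labels \cite{kky}. The analogous question for perfect matchings is studied in \cite{em}. We know of no published polynomial-time algorithm for the strictly third shortest path.

We will see that each $\ell_k$ is attained by a concatenation of $O(k^5)$ shortest paths. Guessing their ends takes $n^{O(k^5)}$ time. The difficulty is to keep the pieces disjoint without guessing, since finding many disjoint shortest paths is W[1]-hard in general \cite{lochet}. Our results are the following.
\begin{itemize}
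\item We prove a structure theorem (Theorem~\ref{thm:ladder}). Consider paths through a common vertex $v$, each of length at most $\ell_k$ and each made of boundedly many shortest paths. Among sufficiently many of them, the part of one before $v$ and the part of another after $v$ form a path of length at most $\ell_k$. The number needed does not depend on the graph.
\item We compute $\ell_1,\dots,\ell_k$, with a path of each length, in $f(k)\,m^5\log m$ operations (Theorem~\ref{thm:main}). Thus the exponent is the same for every $k$.
\item We obtain fixed-parameter algorithms for forbidden lengths, for shortest long detours and for the smallest cycle lengths (Corollary~\ref{cor:app}). The second of these includes the fixed-parameter tractability of both undirected detour problems of \cite{bcdf}, though with a much worse dependence on $k$.
\end{itemize}

Several general methods are borrowed. Keeping a few representative prefixes at each vertex goes back to Monien \cite{monien}. Bounding a search by the length of a semi-ladder is the idea behind the progressive algorithms of Fabia\'nski et al.\ \cite{fpst} and the search trees of Guillemot \cite{gui}. Our uniform families are indiscernible sequences, a standard tool from model theory that is used for algorithms in \cite{dms}, for example. Lemma~\ref{lem:pieces} is in the spirit of the restoration lemma of Afek et al.\ \cite{afek}.

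Section 2 fixes the notation and proves three lemmas about chords. Section 3 proves the structure theorem, and Section 4 gives the algorithm. Section 5 contains concluding remarks.

\section{Preliminaries}

We assume that $G$ is simple and connected. The distance between $x$ and $y$ is $d(x,y)$. For a path $P$, we write $P[x,y]$ for its subpath traversed from $x$ to $y$, \emph{whichever of the two comes first on $P$}. A round bracket excludes an end, and $\circ$ is concatenation. Two paths \emph{meet} if they share a vertex, and otherwise they \emph{miss} each other. For an $st$-path $P$ we put $p(x)=w(P[s,x])$, and we write $p_i$ when the path is $P_i$.

We first divide every edge into three equal parts. This preserves the lengths of $st$-paths and makes each edge the unique shortest path between its ends. To break ties, give the $i$-th edge the length $w'(e_i)=(w(e_i),2^i)$, and compare sums lexicographically. The unique $w'$-shortest $xy$-path $\pi(x,y)$ is called \emph{canonical}. Canonical paths are shortest paths, and their subpaths are canonical. Hence two canonical paths that meet do so in a common subpath. A \emph{$q$-path} is a path that is a concatenation of at most $q$ canonical paths, its \emph{pieces}.

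Fix a number $\theta$ and call an $st$-path \emph{short} if its length is at most $\theta$. In Sections 2 and 3 we assume that
\[
\text{the short paths have at most $k$ distinct lengths.}
\]

A \emph{chord} of an $st$-path $P$ is a path $C$ with two distinct ends on $P$ that shares no other vertex and no edge with $P$. Its \emph{span} is the subpath of $P$ between its ends. Replacing the span by $C$ gives a path $P_C$. The chord is a \emph{shortcut} if $w'(P_C)<w'(P)$. Every canonical chord is a shortcut.

\begin{lemma}\label{lem:cover}
Let $I$ be a subpath of a short path $P$. If no shortcut has both ends in $I$, then $I$ is a $51k^4$-path.
\end{lemma}
\begin{proof}
Suppose not. Cut $I$ greedily into maximal canonical subpaths and join them in consecutive pairs. This gives more than $(4k^2+1)^2$ edge-disjoint subpaths that are not canonical. By the Erd\H{o}s--Szekeres theorem, $4k^2+2$ of them, $J_1,J_2,\dots$ in order along $P$, have monotone $w'$-lengths. Exchanging $s$ and $t$ if necessary, we may assume that these lengths decrease.

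Let $a_j$ be the first vertex of $J_j$. Starting at $a_j$, follow the canonical path between the ends of $J_j$ until it first leaves $P$, at a vertex $x_j$. Let $C_j$ be the chord that it follows from there, and let $y_j$ be the other end of $C_j$. Then
\[
w'(P[a_j,x_j])+w'(C_j)<w'(J_j).
\]
Keep only the $2k^2+1$ even values of $j$. For these, $w'(J_j)\le w'(J_{j-1})$. So the stretch of $P$ within $w'$-length $w'(C_j)$ of $x_j$ lies strictly between $a_{j-1}$ and the last vertex of $J_j$. Hence the $x_j$ lie on $I$ in increasing order, and
\begin{equation}\label{eq:far}
w'(C_i)+w'(C_j)<w'(P[x_i,x_j])\qquad(i<j).
\end{equation}
Each $C_j$ is a shortcut, so $y_j\notin I$. No two of the chords share an internal vertex, since by (\ref{eq:far}) their union would contain a shortcut with ends $x_i$ and $x_j$.

The paths $P_{C_j}$ are short. So $k+1$ of the chords have the same value of $w(P_{C_j})$ and have $y_j$ on the same side of $I$. As (\ref{eq:far}) is symmetric in $s$ and $t$, we may assume that these $y_j$ come after $I$. For two such chords with $i<j$,
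\[
p(y_j)-p(y_i)=p(x_j)-p(x_i)+w(C_j)-w(C_i)\ge 2w(C_j)>0.
\]
Thus $P[s,x_i]\circ C_i\circ P[y_i,x_j]\circ C_j\circ P[y_j,t]$ is a path. Its length is
\[
w(P)+2w(C_i)-2\bigl(p(x_j)-p(x_i)\bigr)<w(P).
\]
Taking the least $i$ and varying $j$ gives $k$ distinct lengths below $w(P)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pieces}
The length of any short path is attained by a $52k^5$-path.
\end{lemma}
\begin{proof}
Let $P$ be $w'$-shortest among the $st$-paths of this length. Then every shortcut $C$ has $w(P_C)<w(P)$.

Let $C_1,\dots,C_h$ be shortcuts with edge-disjoint spans $P[x_i,y_i]$, in order along $P$. Take a shortest $sy_i$-path in $P[s,y_i]\cup C_1\cup\dots\cup C_i$ and append $P[y_i,t]$. The result is an $st$-path. Its length is below $w(P)$ and strictly decreases with $i$. Therefore $h\le k-1$.

Since spans are intervals of $P$, there are at most $k-1$ edges of $P$ such that every span of a shortcut contains one of them. Apply Lemma~\ref{lem:cover} to the at most $k$ subpaths left by deleting these edges.
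\end{proof}

\begin{lemma}\label{lem:descent}
Let $Q$ be an $st$-path and let $c\notin V(Q)$. Any family of chords $C$ through $c$, with pairwise disjoint spans and with every $Q_C$ short, has fewer than $2^k$ members.
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be chords through $c$ with ends $x_1,x_2$ and $x_3,x_4$, in this order along $Q$. Direct both halves of each chord away from $c$, and give each vertex other than $c$ capacity one. We send one unit of flow from $c$ to $\{x_1,x_2\}$ and one unit to $\{x_3,x_4\}$. Edges cost their lengths. Ending at $x$ costs $p(x)$ in the first set and $-p(x)$ in the second, where $p$ refers to $Q$.

Sending half a unit along each of the four halves is feasible and costs
\[
\tfrac12\bigl(w(Q_C)+w(Q_{C'})\bigr)-w(Q)-\bigl(p(x_3)-p(x_2)\bigr).
\]
Some integral flow costs no more. It contains a chord $C''$ through $c$ with one end in each set, and $w(Q_{C''})<\max\{w(Q_C),w(Q_{C'})\}$.

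Given $2^k$ chords, merge them in consecutive pairs in this way, and repeat. The spans stay disjoint, and the largest length strictly decreases in each of the $k$ rounds. This gives $k+1$ distinct lengths of short paths, a contradiction.
\end{proof}

\section{Ladders of short paths}

A sequence $P_1,P_2,\dots$ of short paths through a common vertex $v$ is a \emph{ladder} if, whenever $i<j$,
\[
p_i(v)\le p_j(v)\qquad\text{and}\qquad P_i[s,v)\text{ meets }P_j(v,t].
\]
We show that a ladder of $q$-paths has fewer than $\Lambda(k,q)$ members, for a computable function $\Lambda$.

The proof is by induction on $k$, with $\Lambda(0,q)=1$. Let $k\ge1$, and put
\[
M=\max\{3,\Lambda(k-1,3q)\},\qquad N=M+2^{k+1}+20.
\]
From a sufficiently long ladder we extract $N+2$ paths that intersect in a uniform way, and we derive a contradiction.

\subsection{Uniform families}

Fix a division of each member of the ladder into at most $q$ pieces. The \emph{marked vertices} of a tuple of members are $v$, the ends of the pieces, and the ends of the intersection of any two pieces of different members. Apart from $v$, a marked vertex is \emph{named} by the places in the tuple of the one or two members concerned, the numbers of the pieces, and the choice of an end.

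A subpath of a member between consecutive marked vertices is canonical. Any other member of the tuple either contains it or misses its interior. So an $st$-path in the union of the tuple is described by its sequence of marked vertices. The \emph{type} of an increasing tuple records:
\begin{itemize}
\item which names are defined, which coincide, and which appear on each member and in what order;
\item the sign of $p_i(x)-p_j(x)$ for each marked vertex $x$ on two members $P_i,P_j$;
\item for each $st$-path in the union, which of the at most $k$ short lengths it has, or that it is not short.
\end{itemize}
For tuples of at most twelve members, the number of types is bounded in terms of $k$ and $q$. By Ramsey's theorem, a sufficiently long ladder has a subsequence $P_0,P_1,\dots,P_{N+1}$ in which any two increasing tuples of the same size, at most twelve, have the same type. We let $\Lambda(k,q)$ be the length that this requires.

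The first or last common vertex of a subpath of $P_i$ and a subpath of $P_j$ is either an end of one of the subpaths or a marked vertex of the pair $(P_i,P_j)$. All vertices below are obtained in this way, and no construction involves more than ten members. We can therefore use three facts.

\begin{description}
\item[(U1)] A statement about incidence, order or the above signs that holds for one choice of indices holds for every choice in the same relative order.
\item[(U2)] If an $st$-path built from subpaths with marked ends is short for one choice of indices, then its length is \emph{constant}, that is, the same for every choice in the same relative order.
\item[(U3)] Let $x(j)$ be a marked vertex on $P_i$, where $j$ varies without passing another index in its name or passing $i$. Then $x(j)$ is fixed or moves strictly monotonically along $P_i$. If it moves and $j<j'$, then $P_i[x(j),x(j')]$ is canonical. Moreover, each $P_h$ with $h\notin[j,j']$ either contains it as a subpath or misses it.
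\end{description}
Facts (U1) and (U2) restate the equality of types, and the monotonicity in (U3) follows from (U1). For the rest of (U3), suppose that this subpath contains a marked vertex named only by indices outside $[j,j']$. By (U1), for suitable $j_1<j_2<j_3<j_4$, one vertex would lie on both of the disjoint subpaths $P_i[x(j_1),x(j_2)]$ and $P_i[x(j_3),x(j_4)]$. Hence the subpath contains no end of a piece of $P_i$ and no marked vertex of the pair $(P_i,P_h)$, as required.

By (U2), all the $P_i$ have the same length $L$. From now on indices lie in $\{1,\dots,N\}$ unless $0$ or $N+1$ is written explicitly.

A \emph{hub} is a vertex that lies on all of $P_1,\dots,P_N$ and has the same name in all the triples $(P_0,P_i,P_{N+1})$. For example, $v$ is a hub. Suppose that a marked vertex $x(i,j)$ lies on $P_i$ and $P_j$, where $i<j$. If it does not depend on $j$, then $x(0,j)$ is a hub. If it does not depend on $i$, then $x(i,N+1)$ is a hub. A hub $c$ is \emph{balanced} if $p_i(c)$ does not depend on $i$.

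The induction hypothesis is used only through the next lemma.

\begin{lemma}\label{lem:mix}
Let $W_i$ be $st$-paths that are $3q$-paths of length less than $L$, built in the same way for at least $M$ consecutive indices $i$. Let $c$ be a marked vertex common to them. Then $w(W_i[s,c])$ is constant, and $W_i[s,c]\circ W_j[c,t]$ is a path for all $i,j$.
\end{lemma}
\begin{proof}
The $st$-paths shorter than $L$ have at most $k-1$ distinct lengths. So by induction no ordering of the $W_i$ is a ladder at $c$. Put $a_i=w(W_i[s,c])$ and sort by $a_i$. We find $i\ne j$ such that $a_i\le a_j$ and $W_i[s,c]\circ W_j[c,t]$ is a path.

This path is short. By (U2), $a_i-a_j$ is the same for all pairs in the same order as $i,j$. Considering three indices shows that the difference is zero. Now neither the increasing nor the decreasing order of indices is a ladder. So some pair in each order gives a path, and (U1) completes the proof.
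\end{proof}

\subsection{Conflicts}

A \emph{conflict} consists of a hub $c$ and one of the two orders, $i<j$ or $i>j$, such that for indices in this order
\[
p_i(c)\le p_j(c)\qquad\text{and}\qquad P_i[s,c)\text{ meets }P_j(c,t].
\]
The common vertices of these two subpaths are the \emph{conflict vertices}. The ladder gives a conflict at $v$. At a balanced hub, a meeting in either order is a conflict.

We show that no conflict exists. This assertion is unchanged if we reverse the order of the indices, or if we exchange $s$ and $t$.

\begin{lemma}\label{lem:first}
For a conflict at $c$, let $u=u(i,j)$ be the first conflict vertex along $P_i$. Then $p_j(u)-p_i(u)$ is a positive constant $\sigma$, and $u$ depends on exactly one of $i$ and $j$.
\end{lemma}
\begin{proof}
Assume that the order is $i<j$. The path $P_i[s,u]\circ P_j[u,t]$ has length $L+p_i(u)-p_j(u)<L$, so (U2) gives the first claim. If $u$ depended on neither index, it would lie both before and after $c$ on $P_2$.

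Suppose that $u$ depends on both. Choose $i,i'$ smaller than $j,j'$, and put
\[
u=u(i,j),\qquad u'=u(i',j),\qquad u''=u(i,j').
\]
By (U3) we can arrange that $u$ precedes $u'$ on $P_j$ and precedes $u''$ on $P_i$. By (U1), $u'$ then precedes $u(i',j')$ on $P_{i'}$. The paths $S=P_j[u,u']$ and $S'=P_i[u,u'']$ are canonical and avoid $c$.

The path $S$ misses $P_{j'}[c,t]$. Otherwise, by (U3), $P_{j'}(c,t]$ would contain $S$ and hence $u$, contrary to the choice of $u''$.

The path $S'$ misses $P_{i'}[s,u']$. Otherwise $P_{i'}[s,c)$ would contain $S'$ as a subpath. Its end $u$ lies on $P_j(c,t]$, so it would come after $u'$ on $P_{i'}$. Its end $u''$ lies on $P_{j'}(c,t]$, so it would also come after $u'$. Then all of $S'$ would come after $u'$, a contradiction.

Thus $S\cap S'=P_j[u,x]$ for some $x\ne u'$, and $x$ does not change when $i'$ varies. It also follows that
\[
W=P_{i'}[s,u']\circ P_j[u',x]\circ P_i[x,u'']\circ P_{j'}[u'',t]
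\]
is a path. We have $w(P_j[u',x])\le d(u',c)+d(c,u)+d(u,x)$, and by the first claim $w(S')=p_{j'}(u'')-p_j(u)$. Hence
\[
w(W)\le p_{i'}(c)+\bigl(p_j(u)-p_j(c)\bigr)+w(S')+L-p_{j'}(u'')=L+p_{i'}(c)-p_j(c)\le L.
\]
But as $i'$ varies, $w(W)$ equals $p_{i'}(u')+p_j(u')=2p_j(u')-\sigma$ plus a fixed amount. This contradicts (U2).
\end{proof}

A conflict \emph{starts on a rail} if $u(i,j)$ depends only on $j$. Symmetrically, it \emph{ends on a rail} if the last conflict vertex along $P_j$ depends only on $i$.

Fix $i_0=\lfloor N/2\rfloor$. A conflict is \emph{earliest} if, with $i=i_0$, it has a conflict vertex as early as possible on $P_{i_0}$, among all conflicts and all $j$. It is \emph{latest} if, with $j=i_0$, it has a conflict vertex as late as possible on $P_{i_0}$. By (U1), comparisons made at other indices carry over to $i_0$.

\subsection{Excluding the conflicts}

Suppose first that an earliest conflict starts on a rail. Take its order to be $i<j$, and write $z_j=u(i,j)$. As $j$ increases, $z_j$ moves either forward or backward along $P_i$. The next two lemmas exclude these possibilities.

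\begin{lemma}\label{lem:forward}
The vertex $z_j$ does not move forward.
\end{lemma}
\begin{proof}
Suppose that it does. By Lemma~\ref{lem:first}, $p_i(z_j)$ does not depend on $i$, so $r=z_{N+1}$ is a balanced hub. Let $R=P_1[z_2,r]$. This path is canonical, and $P_i$ contains $R[z_{i+1},r]$. For $i\ge 2$, the vertex $z_i$ comes after $z_{i+1}$ on $P_i$ and is not on this subpath. So it comes after $r$.

For $i<j<N$,
\begin{equation}\label{eq:clean}
P_j[s,r]\text{ misses }P_i(r,t].
\end{equation}
Indeed, $P_j[z_{j+1},r]$ is part of $P_i[s,r]$. So a common vertex would precede $z_{j+1}$ on $P_j$ and would give an earlier conflict, at $r$.

Let $4\le j<N$, and let $e_j$ be the first vertex of $P_j$ on $R$. By (\ref{eq:clean}), $z_2\notin P_j[s,r]$. So by (U3), $P_j[s,r]$ misses $R[z_2,z_{j-1}]$. Therefore $e_j$ lies on $R(z_{j-1},z_{j+1}]$, and it moves forward along $R$ with $j$.

Let $y$ be the last vertex of $R$ on $P_2(r,t]$. It exists, since $z_2$ is such a vertex, and it precedes $z_3$ on $R$. Consider
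\[
P_j[s,e_j]\circ R[e_j,z_N]\circ P_N[z_N,t]
\qquad\text{and}\qquad
P_j[s,e_j]\circ R[e_j,y]\circ P_2[y,t].
\]
The first is a path, because $z_N$ is the first vertex of both $P_j$ and $P_1$ on $P_N(c,t]$. Its length is at most $L-\sigma$. The second is a path by (\ref{eq:clean}) and the choice of $y$. Its length is at most $L$, because $r$ is balanced and
\[
d(e_j,y)\le \bigl(p_j(r)-p_j(e_j)\bigr)+\bigl(p_2(y)-p_2(r)\bigr).
\]
Both lengths are constant by (U2). Yet they differ by $2p_1(e_j)$ plus an amount independent of $j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:backward}
The vertex $z_j$ does not move backward.
\end{lemma}
\begin{proof}
Suppose that it does, and reverse the order of the indices. Now, for $i<j$, the vertex $z_i$ is the first vertex of $P_j[s,c)$ on $P_i(c,t]$. It moves forward along $P_j$ as $i$ increases. As before, $z_0$ is a balanced hub.

Put $h=N-1$, $R=P_N[s,z_h]$ and $\rho=p_N$. The path $R[z_0,z_h]$ is canonical. In this proof $i$ and $j$ lie between $2$ and $h$.

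Since the conflict is earliest, $R[s,z_0)$ misses $P_j(z_0,t]$. Let $f_j$ be the last vertex of $P_j[s,c]$ on $R[s,z_j)$. As $P_j[s,c)$ contains $R[z_0,z_{j-1}]$, the vertex $f_j$ lies on $R[z_{j-1},z_j)$. Define
\[
X_j=P_j[f_j,z_j],\qquad T_j=P_j[z_j,t],\qquad Q_j=R[s,z_j]\circ T_j.
\]
The path $X_j$ contains $c$. Also $P_j(f_j,t]$ misses $R[s,z_j)$, and $Q_j$ is a path of length $L-\sigma$.

Replace $P_j[s,f_j]$ by $R[s,f_j]$. This does not increase the length, because $z_0$ is balanced and $R[z_0,f_j]$ is canonical. In the rest of the proof, $P_j$ and $p_j$ refer to the resulting $2q$-paths. Marked vertices and hubs still refer to the original family. By (U2) the new paths have a common length $L'\le L$. Comparing $P_j$ with $Q_j$ shows that
\begin{equation}\label{eq:z}
p_j(z_j)-\rho(z_j)\ \text{ is constant.}
\end{equation}

\emph{Case 1: $X_i$ misses $T_j$ for $i<j$.}
Let $i<h$. If $X_i$ met $R[z_{i+1},z_h]$, then by (U3) it would contain this subpath, and so it would meet $T_h$ at $z_h$. Hence $X_i$ meets $Q_h$ only in $R[z_{i-1},z_{i+1})$.

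Since $c\notin V(Q_h)$, the path $X_i$ contains a chord $C_i$ of $Q_h$ through $c$. Let $x,x'$ be its ends. By the triangle inequality,
\[
w(C_i)-d(x,x')\le w(X_i)-d(f_i,z_i)=p_i(z_i)-\rho(z_i)=L'-w(Q_h).
\]
So replacing the span of $C_i$ in $Q_h$ by $C_i$ gives a short path. The chords with even $i$ have disjoint spans, and there are at least $2^k$ of them. This contradicts Lemma~\ref{lem:descent}.

\emph{Case 2: $X_i$ meets $T_j$ for $i<j$.}
Let $y$ be the last vertex of $T_j$ on $X_i$. Since $T_j$ misses $R[s,z_j)$, the vertex $y$ is internal to $X_i$, and
\[
P_i[s,y]\circ T_j[y,t]\qquad\text{and}\qquad R[s,z_i]\circ X_i[z_i,y]\circ T_j[y,t]
\]
are paths. Their lengths are
\[
L'+p_i(y)-p_j(y)\qquad\text{and}\qquad L'+\rho(z_i)+p_i(z_i)-p_i(y)-p_j(y).
\]
The first is less than $L'$, since $p_i(y)<p_i(z_i)<p_j(z_j)\le p_j(y)$ by (\ref{eq:z}). For the second, compare the shortest path $R[f_i,z_j]$ with the walk $X_i[f_i,y]\circ T_j[y,z_j]$. This gives $\rho(z_j)+p_j(z_j)\le p_i(y)+p_j(y)$, so the second length is also less than $L'$. By (U2) and (\ref{eq:z}),
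\begin{equation}\label{eq:y}
p_i(y)-\rho(z_i)\ \text{ and }\ p_j(y)-\rho(z_i)\ \text{ are constant.}
\end{equation}
Thus $y=y_i$ depends only on $i$. The vertices $y_i$ with $i<j$ lie on $T_j$ in increasing order, and $p_j(y_i)$ does not depend on $j$.

Let $b$ be the last hub on $P_i[s,y_i]$. It exists because $z_0$ is a hub, and by (U1) it is the same for all $i<h$. Let $i<j<h$. We apply Lemma~\ref{lem:mix} twice.
\begin{enumerate}
\item[(a)] Apply it at $b$ to the paths $P_i[s,y_i]\circ T_h[y_i,t]$. It shows that $P_j[s,b]\circ P_i[b,y_i]$ is a path and that $p_j(b)=p_i(b)$.
\item[(b)] Apply it at $y_2$ to the paths $Q_j$ with $j>2$. Together with (U1), it shows that $T_j[z_j,y_i]$ misses $T_h(y_i,t]$.
\end{enumerate}

Let $x$ be the first vertex of $P_i[b,y_i]$ on $P_j[y_j,t]$. It exists, since $y_i\in T_j$. It lies on $X_i$, since $P_i[s,f_i]$ is part of $P_j[s,f_j]$. By the choice of $y_i$, it follows that $x$ lies on $P_j[y_j,y_i]$. By (a), $H=P_j[s,b]\circ P_i[b,x]$ is a path of length $p_i(x)$, and it meets $P_j[y_j,t]$ only in $x$. Consider
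\[
H\circ P_j[x,t]\qquad\text{and}\qquad H\circ P_j[x,y_j]\circ T_h[y_j,t].
\]
The first is a path. To see that the second is a path, note that $T_h(y_j,t]$ misses $R[s,z_h)$. It misses $X_j$ and $X_i$ by the choice of $y_j$ and $y_i$, as $y_i$ precedes $y_j$ on $T_h$. It misses $T_j[z_j,y_i]$ by (b). The two lengths are
\[
L'+p_i(x)-p_j(x)\qquad\text{and}\qquad L'+p_i(x)+p_j(x)-p_j(y_j)-p_h(y_j).
\]
Both are less than $L'$, because (\ref{eq:y}) gives
\[
p_i(x)\le p_i(y_i)<p_j(y_j)\le p_j(x)\le p_j(y_i)=p_h(y_i)<p_h(y_j).
\]
By (U2) and (\ref{eq:y}), both $p_i(x)-\rho(z_j)$ and $p_j(x)-\rho(z_j)$ are constant. So $x=x(i,j)$ does not depend on $i$, and it moves forward along $X_i$ as $j$ increases.

Both $x$ and $y_i$ are marked vertices of the original pair $(P_i,P_j)$. Hence $x(i,N+1)$ is a hub. By (U1) it lies on $X_i$ after $x(i,j)$ and not after $y_i$. This contradicts the choice of $b$.
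\end{proof}

Thus an earliest conflict does not start on a rail. By symmetry, a latest conflict does not end on a rail. One configuration remains.

\begin{lemma}\label{lem:none}
There is no conflict.
\end{lemma}
\begin{proof}
Otherwise take an earliest conflict, at a hub $c$, and assume that its order is $i<j$. By the above and Lemma~\ref{lem:first}, its first conflict vertex is a vertex $u_i$ that depends only on $i$. Moreover $p_j(u_i)$ does not depend on $j$, so $u_0$ is a balanced hub.

Take also a latest conflict, at a hub $c'$. Let $j,h>1$ be in its order, so that $P_j[s,c')$ meets $P_h(c',t]$. The last conflict vertex along $P_h$ is a vertex $z_h$ that depends only on $h$, and $p_h(z_h)-p_j(z_h)$ is constant. Let $z_*$ be $z_{N+1}$ if $h>j$, and $z_0$ if $h<j$. This is a balanced hub, and $P_j[z_h,z_*]$ is canonical. We need four facts.
\begin{enumerate}
\item[(i)] \emph{On $P_h$, $u_1$ precedes $z_h$. On $P_1$, $u_1$ is not after $z_*$.} Both follow from the extremal choice of the two conflicts and (U1). We have $u_1\ne z_h$ because $z_h$ varies with $h$.
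\item[(ii)] \emph{$P_h[z_h,t]$ misses $P_1[s,u_1]$.} This follows from (i), since $u_1$ is the first vertex of $P_1$ on $P_h(c,t]$.
\item[(iii)] \emph{$P_h(z_h,t]$ misses $P_j[s,u_1]$.} Otherwise, by (U1), the same would hold with $u_0$ in place of $u_1$. This would be a later conflict, at $u_0$.
\item[(iv)] \emph{On $P_j$, $z_h$ precedes $u_1$.} Otherwise the paths $W_j=P_1[s,u_1]\circ P_j[u_1,t]$, which have length $L-\sigma$, all contain $c'$. Then $W_j[s,c')$ meets $W_h(c',t]$ at $z_h$, contrary to Lemma~\ref{lem:mix}.
\end{enumerate}

Let $y$ be the first vertex of $P_1$ on $P_j[z_h,u_1]$. It is not after $u_1$ on either path. It does not depend on $h$. Indeed, if $P_1[s,u_1]$ met a subpath $P_j[z_h,z_{h'}]$, then by (U3) and (iv) it would contain $z_h$, contrary to (ii).

By (ii)--(iv),
\[
W=P_1[s,y]\circ P_j[y,z_h]\circ P_h[z_h,t]
\]
is a path, and
\[
w(W)=L+p_1(y)+p_j(y)-p_j(z_h)-p_h(z_h).
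\]
Since $P_j[z_h,z_*]$ is canonical, (i) gives
\[
p_j(z_*)-p_j(z_h)\le d(z_h,z_*)\le\bigl(p_h(z_h)-p_h(u_1)\bigr)+\bigl(p_1(z_*)-p_1(u_1)\bigr).
\]
As $p_j(z_*)=p_1(z_*)$ and $p_h(u_1)=p_j(u_1)$, this says that
\[
p_1(u_1)+p_j(u_1)\le p_j(z_h)+p_h(z_h).
\]
Hence $w(W)\le L$. But as $h$ varies, $w(W)$ equals $-2p_j(z_h)$ plus a fixed amount. This contradicts (U2).
\end{proof}

The ladder gives a conflict at $v$, so Lemma~\ref{lem:none} completes the induction. We have proved the following.

\begin{theorem}\label{thm:ladder}
There is a computable function $\Lambda$ with the following property. In an undirected graph with positive edge lengths, if the short paths have at most $k$ distinct lengths, then every ladder of $q$-paths has fewer than $\Lambda(k,q)$ members.
\end{theorem}

\section{The $k$ smallest lengths}

We find $\ell_1$ by a shortest path computation. Suppose that $2\le r\le k$ and that $\ell_{r-1}$ is known. We show how to find a path of length $\ell_r$, or decide that there is none. Put $\theta=\ell_{r-1}$ and $q=52k^5$.

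\subsection{Completing a prefix}

Let $A$ be an $sv$-path and let $Y$ be a canonical path with at least one edge. Consider the $st$-paths that begin with $A$ and whose remaining part, from $v$ to $t$, contains $Y$ as a subpath in either direction. If there is such a path, let $P(A,Y)$ be the $w'$-shortest one. We say that $Y$ is \emph{allowed} for $A$ if $P(A,Y)$ exists and has length at most $\theta$.

\begin{lemma}\label{lem:complete}
The path $P(A,Y)$ can be computed with $O(m\log m)$ operations. If $A$ is a $q$-path and $Y$ is allowed for $A$, then $P(A,Y)$ is a $3q$-path.
\end{lemma}
\begin{proof}
If $A-v$ meets $Y$ or contains $t$, or if $v$ or $t$ is internal to $Y$, there is no such path. Otherwise delete $A-v$ and the internal vertices of $Y$. We need two disjoint paths, possibly trivial, of minimum total $w'$-length that join the two ends of $Y$ to $\{v,t\}$ in either pairing. This is a minimum-cost flow of value two, which is found by two shortest path computations \cite{suur}.

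By minimality, neither of these two paths contains both ends of a shortcut of $P(A,Y)$. By Lemma~\ref{lem:cover}, the number of pieces is at most $q+1+102k^4\le 3q$.
\end{proof}

\subsection{The algorithm}

The algorithm builds prefixes one piece at a time. At each vertex $v$ it reduces a set $\mathcal C$ of candidate $sv$-paths to a small set $\mathcal F$ by a branching search.

A state of the search consists of lists $\mathcal A_1,\dots,\mathcal A_q$ of candidates and a set $Z$ of numbers. The list $\mathcal A_a$ holds prefixes that are guessed to be blocked by the $a$-th piece of the unknown suffix. The set $Z$ holds prefix lengths that are guessed to be too small. A candidate $A$ is \emph{eligible} if
\begin{itemize}
\item $w(A)\notin Z$, and
\item for each nonempty $\mathcal A_a$, some $Y$ is allowed for $A$ and is such that $Y-v$ meets every member of $\mathcal A_a$.
\end{itemize}

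\begin{tabbing}
\hspace*{2em}\=\hspace*{1.5em}\=\hspace*{1.5em}\=\kill
{\bf Procedure} Branch$(\mathcal A_1,\dots,\mathcal A_q,Z)$\\
{\bf 1:}\>if no member of $\mathcal C$ is eligible then return;\\
{\bf 2:}\>let $A$ be a shortest eligible member of $\mathcal C$, and add $A$ to $\mathcal F$;\\
{\bf 3:}\>for $a\leftarrow1$ to $q$, call Branch with $A$ appended to $\mathcal A_a$;\\
{\bf 4:}\>if $|Z|<k$ then call Branch with $w(A)$ added to $Z$.\\[1.5ex]
{\bf Algorithm} Next\_Length\\
{\bf Input:} $G$, $s$, $t$, $k$ and $\theta=\ell_{r-1}$.\\
{\bf Output:} A path of length $\ell_r$, if there is one.\\
{\bf 1:}\>let all sets $\mathcal F_g(v)$ be empty, except that $\mathcal F_0(s)$ holds the trivial path;\\
{\bf 2:}\>for $g\leftarrow1$ to $q$, and for each vertex $v$, do\\
{\bf 3:}\>\>$\mathcal C\leftarrow$ all paths $A\circ\pi(u,v)$ with $u\ne v$ and $A\in\mathcal F_{g-1}(u)$;\\
{\bf 4:}\>\>if $v=t$ then record every member of $\mathcal C$; otherwise\\
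{\bf 5:}\>\>\>compute and record $P(A,Y)$ for all $A\in\mathcal C$ and all canonical $Y$;\\
{\bf 6:}\>\>\>$\mathcal F\leftarrow\emptyset$; call Branch$(\emptyset,\dots,\emptyset,\emptyset)$; $\mathcal F_g(v)\leftarrow\mathcal F$;\\
{\bf 7:}\>output a shortest recorded path of length greater than $\theta$, if there is one.
\end{tabbing}
In Step 3, concatenations that repeat a vertex are discarded.

\subsection{Correctness and time complexity}

\begin{lemma}\label{lem:size}
The search of Step 6 makes at most $(q+1)^{q\Lambda(k,3q)+k+1}$ calls.
\end{lemma}
\begin{proof}
Along a branch of the search the set of eligible candidates only shrinks. So the lengths of the chosen candidates do not decrease.

Consider a list $\mathcal A_a=(A_0,A_1,\dots,A_h)$. For $j\ge1$, the candidate $A_j$ was eligible when it was appended. So some $Y_j$ is allowed for $A_j$ and is such that $Y_j-v$ meets $A_0,\dots,A_{j-1}$. The paths $P(A_j,Y_j)$ with $1\le j\le h$ therefore form a ladder at $v$. They are $3q$-paths by Lemma~\ref{lem:complete}. By Theorem~\ref{thm:ladder}, the list has at most $\Lambda(k,3q)$ members.

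Each call extends a list or $Z$. So the depth is at most $q\Lambda(k,3q)+k$.
\end{proof}

\begin{lemma}\label{lem:correct}
If $\ell_r$ exists, then Next\_Length records a path of length $\ell_r$.
\end{lemma}
\begin{proof}
Suppose that it does not. By Lemma~\ref{lem:pieces}, applied with threshold $\ell_r$, some $q$-path $P$ has length $\ell_r$. Let $s=v_0,v_1,\dots,v_h=t$ be the ends of its pieces. We claim that for each $g<h$, some $A\in\mathcal F_g(v_g)$ makes $A\circ P[v_g,t]$ a path of length $\ell_r$. For $g=h-1$, this implies that Step 4 records such a path in the next round, a contradiction.

The claim is clear for $g=0$. Let $0<g<h$, and put $v=v_g$ and $B=P[v,t]$. Let $Y_1,Y_2,\dots$ be the pieces of $B$. By induction, $\mathcal C$ contains a path $A^*$ such that $A^*\circ B$ is a path of length $\ell_r$. Each $P(A^*,Y_a)$ has length at most $\ell_r$ and is recorded. By our supposition its length is at most $\theta$. So every $Y_a$ is allowed for $A^*$.

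Call a state \emph{true} if it satisfies two conditions:
\begin{itemize}
\item for each nonempty $\mathcal A_a$, the piece $Y_a$ exists and $Y_a-v$ meets every member of $\mathcal A_a$;
\item for each $z\in Z$, the number $z+w(B)$ is one of $\ell_1,\dots,\ell_{r-1}$.
\end{itemize}
The initial state is true. In a true state $|Z|<k$ and $A^*$ is eligible, so the search chooses some $A$ with $w(A)\le w(A^*)$.

If $A$ meets $B-v$, then it meets some $Y_a-v$, and appending $A$ to $\mathcal A_a$ gives a true state. Otherwise $A\circ B$ is a path of length at most $\ell_r$. If its length is smaller, adding $w(A)$ to $Z$ gives a true state. The search is finite, so in some true state $A\circ B$ is a path of length exactly $\ell_r$. This $A$ belongs to $\mathcal F_g(v)$.
\end{proof}

Every recorded path is an $st$-path, so Lemma~\ref{lem:correct} shows that the output is correct.

For the running time, the subdivided graph has $O(m)$ vertices and edges. By Lemma~\ref{lem:size}, the size of each $\mathcal F_g(v)$ is bounded in terms of $k$. The following counts omit factors that depend only on $k$. Each $\mathcal C$ has $O(m)$ members and there are $O(m^2)$ canonical paths, so Step 5 takes $O(m^4\log m)$ operations. A call of Branch takes $O(m^3)$ operations: it notes which canonical paths meet the newly chosen candidate, and it scans the table from Step 5. These steps are performed $O(m)$ times. Running the algorithm for $r=2,\dots,k$ gives our main result.

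\begin{theorem}\label{thm:main}
There is a computable function $f$ and a deterministic algorithm with the following property. Given an undirected graph with $m$ edges of positive length, vertices $s,t$ and an integer $k$, it finds the $k$ smallest distinct lengths of simple $st$-paths, or all of them if there are fewer, together with a path of each length. It uses $f(k)\,m^5\log m$ operations, counting arithmetic on edge lengths and on $O(m)$-bit integers at unit cost. For rational lengths, its running time is $f(k)$ times a polynomial in the input size.
\end{theorem}

\begin{corollary}\label{cor:app}
On undirected graphs with positive edge lengths, the following problems are fixed-parameter tractable in $k$.
\begin{enumerate}
\item[(a)] Find a shortest $st$-path whose length avoids $k$ given values.
\item[(b)] For integer edge lengths, find a shortest $st$-path among those of length at least $d(s,t)+k$.
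\item[(c)] Find the $k$ smallest distinct cycle lengths, with a cycle of each.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) and (b), the optimal length, if it exists, is among $\ell_1,\dots,\ell_{k+1}$. For (c), each of the $k$ smallest cycle lengths is among the $k$ smallest lengths of cycles through some edge $xy$. So it suffices to apply Theorem~\ref{thm:main} to the $xy$-paths of $G-xy$ for every edge $xy$.
\end{proof}

\section{Concluding remarks}

A superpolynomial dependence on $k$ is unavoidable unless P${}={}$NP. In an unweighted graph, taking $k=n$ decides whether there is a Hamiltonian $st$-path. Our function $f$ is nevertheless very large: the repeated use of Ramsey's theorem makes it a tower of height $O(k)$. The algorithm does not use the value of $\Lambda$, so any better bound in Theorem~\ref{thm:ladder} improves the running time directly.

The proof needs undirected edges, because most of the contradictions come from traversing part of a path backward. It needs positive lengths, because moving a vertex along a path must change a length. We leave open whether the problem is fixed-parameter tractable when zero lengths are allowed, and whether $f$ can be made single-exponential. We also leave open whether the near-linear dependence on the graph size known for $k=2$ \cite{wu} can be achieved for every fixed $k$.

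\end{document}
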